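\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\tx}{\widetilde x}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\Large Optimal Auto-Regressive Approximation of Non-stationary Time Series Without Positive Definiteness}
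\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Replacing a complicated time series by an auto-regression (AR) is a basic step in modelling it. Ding and Zhou showed that this is possible for short-memory non-stationary series whose covariance matrices are uniformly positive definite. We show that positive definiteness can be dropped. Every square-integrable series is within $Cb^{-3/2}\sum_{k\le b}k^{1/2}\theta_k$ of a time-varying AR($b$) process, in $\mathcal L^2$ and uniformly in time, where $\theta_k$ is the size of its best linear $k$-step forecast and $C$ is absolute. If the physical dependence measure decays like $j^{-\tau}$, the optimal error is of order $b^{1/2-\tau}$ for $1/2<\tau<2$, $b^{-3/2}\log b$ for $\tau=2$, and $b^{-3/2}$ for $\tau>2$. We also determine how the optimal error depends on a lower bound $\kappa\ge0$ for the eigenvalues. For $\tau>2$ it is $b^{1/2-\tau}+b^{-3/2}e^{-cb\sqrt\kappa}$, up to constants in front and in the exponent.
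\end{abstract}

\section{Introduction}

The classical justification for fitting long auto-regressions is due to \citet{B62,B63}. It applies to a stationary process with short memory and a spectral density bounded away from zero. \citet[Theorems 2.5 and 2.7]{DZ19} carried this theory over to non-stationary series. They assume that the physical dependence measure is $O(j^{-\tau})$ with $\tau>5$, and that the eigenvalues of the covariance matrix are at least a fixed $\kappa>0$. They call the latter property uniformly-positive-definite-in-covariance (UPDC). Their conclusion is an AR($b$) approximation, with $b$ of order $n^{(1+\epsilon)/\tau}$ and error $O_{\mathbb P}(n^{-1+(2+\epsilon)/\tau})$. In \citet{DZ23} the dependence assumption is relaxed to covariance decay of order $j^{-\tau}$, and the $\mathcal L^2$ error becomes $O((\log b)^{\tau-1}b^{3/2-\tau})$.

UPDC is essential to these arguments, which invert the covariance matrix. Yet it fails for an over-differenced series such as $\eta_i-\eta_{i-1}$, for a moving average whose local spectral density touches zero, and for a series whose variance vanishes at some time. This raises two questions. Does AR approximation survive in such cases, and how accurate can it be?

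This paper has three aims. First, we prove an AR approximation theorem that assumes only finite second moments (Theorem~\ref{thm:main}). Its bound is non-asymptotic and involves only the sizes of the $k$-step linear forecasts. The proof does not invert the covariance matrix. It perturbs the series so that regularly spaced windows separate the past from the future exactly.

Second, we quantify what positive definiteness contributes (Theorem~\ref{thm:kappa}). For $\tau<2$ it does not affect the rate. For $\tau>2$ the rate stays at $b^{-3/2}$ until $\kappa$ reaches the order $b^{-2}$, and it has improved to $b^{1/2-\tau}$ once $\kappa$ is a large multiple of $(\log b/b)^2$.

Third, we prove matching lower bounds against all time-varying AR($b$) processes, for every $\tau>1/2$ and every $\kappa\in[0,1]$ (Theorem~\ref{thm:sharp}). Our approximating process is driven by a new white noise, whereas Ding and Zhou use the innovations of the series itself. Proposition~\ref{prop:ex} shows that this change cannot be avoided.

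Several other works are related. \citet{KS24} prove Baxter-type bounds for multivariate non-stationary series, and \citet{DQW26} obtain vector AR approximations of locally stationary series. Both assume a fixed lower bound on the eigenvalues. Under such a bound and for $\tau>1$, the theorem of \citet{J90} gives the sharp decay of the inverse covariance, so our main point is the uniformity down to $\kappa=0$. For stationary processes, \citet{P07} studies long auto-regressions fitted to non-invertible models, and \citet{BB97} describe the closure of the class of AR processes. The stationary problem is also close to approximation by reciprocals of polynomials \citep{LLS89}. We know of no earlier rate for general non-stationary series without UPDC.

The proofs borrow several classical ideas. The description of the Markov property by splitting subspaces is standard \citep{LP15}. Lemma~\ref{lem:cut} uses an analytic cut-off in the spirit of \citet{Bo84}, a matrix form of the identity of \citet{Boole}, and a resolvent estimate of the kind in \citet{K66}. Lemma~\ref{lem:pencil} is a real variant of the invariant subspace theorem of \citet{Po44}. The exponential factor comes from the argument of \citet{CT73}. All that we need from these ideas is proved below.

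Section~\ref{sec:upper} contains the approximation theorems and Section~\ref{sec:lower} shows that they are optimal. The proofs are collected in the supplement that follows the references.

\section{AR approximation for general non-stationary time series}\label{sec:upper}

We first fix notation. The series $x=\{x_i\}_{i=1}^n$ is real and square-integrable, with covariance matrix $\Gamma$. All series are centred, since a non-zero mean only adds time-varying intercepts. We write $Y^*$ for a transpose, and $\|\cdot\|$ for the $\mathcal L^2$, Euclidean or operator norm. The orthogonal projection onto a subspace $\cV$ is $\Pi_\cV$. Intervals of indices consist of integers.

\begin{defn}
A series $\{\tx_i\}_{i=1}^n$ is an AR($b$) process if
\[
\tx_i=\sum_{j=1}^{\min\{b,i-1\}}\phi_{ij}\tx_{i-j}+\epsilon_i,\qquad 1\le i\le n,
\]
where the $\phi_{ij}$ are deterministic and the $\epsilon_i$ are centred and uncorrelated, with finite variances that may vary or vanish. The best approximation error is
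\[
\cE_b(x)=\inf_{\tx}\max_{1\le i\le n}\|x_i-\tx_i\|,
\]
the infimum being over AR($b$) processes on any extension of the probability space.
\end{defn}

This is the way the error is measured in \citet{DZ23}. Next let
\[
\cH_j=\spn(x_1,\dots,x_j)\ominus\spn(x_1,\dots,x_{j-1}),
\]
a space of dimension zero or one. For a set $J$ of integers put $\cH_J=\bigoplus_{j\in J\cap[1,n]}\cH_j$ and $\Pi_J=\Pi_{\cH_J}$.

\begin{defn}
For $k\ge1$, the $k$-step predictability of $x$ is $\theta_k=\max_i\|\Pi_{[1,i-k]}x_i\|$.
\end{defn}

The sequence $\theta_k$ is non-increasing and depends only on $\Gamma$. It is a linear version of the mixingale coefficients of \citet{M75}. To compare it with earlier assumptions, suppose that $x_i=G_i(\cF_i)$, where $\cF_i=(\dots,\eta_{i-1},\eta_i)$ and the $\eta_i$ are i.i.d. The physical dependence measure of \citet{W05} is
\[
\delta(j)=\max_i\|G_i(\cF_0)-G_i(\cF_{0,j})\|,
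\]
where $\cF_{0,j}$ is $\cF_0$ with $\eta_{-j}$ replaced by an independent copy.

\begin{lem}\label{lem:theta}
(i) If $x_i=G_i(\cF_i)$, then $\theta_k^2\le\sum_{j\ge k}\delta(j)^2$.

(ii) If $\Gamma\ge\kappa I$ with $\kappa>0$, then $\theta_k^2\le\kappa^{-1}\max_i\sum_{j\le i-k}\Gamma_{ij}^2$.
\end{lem}

Hence the assumptions of both \citet{DZ19} and \citet{DZ23} imply that $\theta_k=O(k^{1/2-\tau})$.

\subsection{Approximation without positive definiteness}

Our main result requires no condition on $\Gamma$.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that, for all $n,b\ge1$ and every square-integrable series,
\[
\cE_b(x)\le Cb^{-3/2}\sum_{k=1}^bk^{1/2}\theta_k .
\]
\end{thm}

In particular, the error tends to zero uniformly over any family of series for which $\theta_k$ is uniformly bounded and tends to zero uniformly. An $m$-dependent series with variances at most one has $\cE_b(x)\le C(m/b)^{3/2}$.

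\begin{rem}\label{rem:form}
The process $\tx$ that we construct is a linear transform of $x$, and $\tx_i$ involves only the $x_j$ with $j\le i+b$. It also satisfies $\Cov(\tx_i,\tx_j)=0$ for $|i-j|>b$, so it has short memory itself. If $x$ is Gaussian, then so is $\tx$, and its driving noise is independent. We do not claim that the coefficients $\phi_{ij}$ are bounded or smooth in time, or that they are close to the forecast coefficients of $x$.
\end{rem}

Decay of the covariances does not imply decay of $\theta_k$ when UPDC fails. It is nevertheless enough for AR approximation.

\begin{cor}\label{cor:cov}
Suppose that $\Gamma_{ii}\le1$, and let $\varrho_m=\max_i\sum_j\min\{1,|i-j|/m\}^2\,\Gamma_{ij}^2$. Then, for every integer $m\ge1$,
\[
\cE_b(x)\le\sqrt2\,\varrho_m^{1/4}+C(m/b)^{3/2}.
\]
If $|\Gamma_{ij}|\le(1+|i-j|)^{-\tau}$ with $\tau>1/2$, then $\cE_b(x)$ is bounded by a constant times a negative power of $b$, uniformly in $n$.
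\end{cor}

We do not know the optimal power under covariance decay alone.

\subsection{The effect of the smallest eigenvalue}

Fix $\tau>1/2$. For $\kappa\ge0$ and $c>0$ define
\[
v_b=\sum_{k=1}^bk^{1-\tau},\qquad
\Psi_c(b,\kappa)=b^{1/2-\tau}+\frac{v_b}{b^{3/2}}\exp\Big(-\frac{c\,b\sqrt\kappa}{v_b}\Big).
\]
The quantity $v_b$ is of order $b^{2-\tau}$, $\log(2b)$ or $1$, according as $\tau<2$, $\tau=2$ or $\tau>2$.

\begin{thm}\label{thm:kappa}
Suppose that $\theta_k\le Kk^{1/2-\tau}$ for all $k\ge1$, where $K>0$, and that $\Gamma\ge\kappa I$, where $\kappa\ge0$. There are $C,c>0$, depending only on $\tau$, such that for all $n,b\ge1$,
\[
\cE_b(x)\le CK\,\Psi_c(b,\kappa/K^2).
\]
\end{thm}

For fixed $\kappa>0$ this gives $O(b^{1/2-\tau})$ under the assumptions of either paper of Ding and Zhou, and it does so for every $\tau>1/2$.

\section{Optimality of the AR approximation}\label{sec:lower}

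Let $\mathcal X_n(\tau,\kappa)$ be the class of series $x_i=G_i(\cF_i)$, $1\le i\le n$, such that $\delta(j)\le j^{-\tau}$ for all $j\ge1$ and $\Gamma\ge\kappa I$. For $\kappa=0$ the second condition is void.

\begin{thm}\label{thm:sharp}
Let $\tau>1/2$. There are $C,c>0$, depending only on $\tau$, such that for all $b\ge1$, $n\ge4b$ and $0\le\kappa\le1$,
\[
c\,\Psi_C(b,\kappa)\le\sup_{x\in\mathcal X_n(\tau,\kappa)}\cE_b(x)\le C\,\Psi_c(b,\kappa).
\]
The lower bound already holds for Gaussian linear processes with bounded variances.
\end{thm}

Table~\ref{tab} lists the resulting rates for large $b$.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Decay exponent & Range of $\kappa\in[0,1]$ & Optimal error\\
\midrule
$1/2<\tau<2$ & any & $b^{1/2-\tau}$\\
$\tau=2$ & $b\sqrt\kappa\le\log b$ & $b^{-3/2}\log b$\\
$\tau=2$ & $b\sqrt\kappa\ge C\log b\,\log\log b$ & $b^{-3/2}$\\
$\tau>2$ & $b\sqrt\kappa\le1$ & $b^{-3/2}$\\
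$\tau>2$ & $b\sqrt\kappa\ge C\log b$ & $b^{1/2-\tau}$\\
\bottomrule
\end{tabular}
\caption{The order of the best AR($b$) approximation error over $\mathcal X_n(\tau,\kappa)$.}\label{tab}
\end{table}

We close with two $1$-dependent examples. The first shows that no stronger dependence assumption can improve on $b^{-3/2}$. The second shows that Theorem~\ref{thm:main} would be false if the AR process had to be driven by the innovations of $x$.

\begin{prop}\label{prop:ex}
Let $\eta_1,\dots,\eta_n$ be i.i.d.\ standard normal, let $\eta_0=0$, and let $n\ge4b$.

(i) If $x_i=\eta_i-\eta_{i-1}$, then $cb^{-3/2}\le\cE_b(x)\le Cb^{-3/2}$ with absolute constants $c,C>0$.

(ii) If $x_i=\eta_{i-1}+\eta_i/2$, then every AR($b$) process $\tx$ whose noise is $\epsilon_i=\Pi_{\cH_i}x_i$ satisfies $\max_i\|x_i-\tx_i\|\ge\frac12(b+1)^{-1/2}$.
\end{prop}

\newpage
\begin{center}{\Large Supplementary material}\end{center}
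\appendix
\renewcommand{\thesection}{S.\arabic{section}}

\section{A remark on the construction}

The example $x_i=\eta_i-\eta_{i-1}$ explains the exponent $3/2$. Within $\spn(\eta_0,\dots,\eta_h)$, the only direction orthogonal to $x_1,\dots,x_h$ is $\eta_0+\dots+\eta_h$. It touches both ends of the window, and so it carries correlation from the past to the future. Let $\xi$ be the unit vector proportional to $\sum_j(1-j/h)\eta_j$, which misses the right end. Then $|\ip{x_i}{\xi}|$ is of order $h^{-3/2}$ for $1\le i\le h$. After these $x_i$ are projected onto $\xi^\perp$, the unobserved direction is $\xi$, and the window separates the past from the future.

In general there are many unobserved directions. They must be tapered simultaneously, and those sent to the left must remain orthogonal to those sent to the right. The next two lemmas achieve this.

\section{Auxiliary lemmas}

In this section $C$ denotes absolute constants.

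\begin{lem}\label{lem:cut}
Let $\cV$ be a finite-dimensional real inner product space, $\cN$ a subspace, and $\Theta$ a symmetric operator on $\cV$ with spectrum in $[0,\pi]$. For $y\in\cV$ and $\vartheta\in[0,\pi]$ put
\[
\omega(y,\vartheta)=\int_0^\pi\alpha^{1/2}\,\big\|\one(|\Theta-\vartheta|>\alpha)\,y\big\|\,d\alpha .
\]
There is a linear map $T:\cN\to\cV$ such that, for all $\psi,\psi'\in\cN$:
\begin{enumerate}
\item[(a)] $\ip{T\psi}{\psi'}=\ip{\psi}{T\psi'}$;
\item[(b)] $\psi-T\psi\perp\ker\Theta$ and $T\psi\perp\ker(\Theta-\pi)$;
\item[(c)] $|\ip{y}{T\psi}|\le C\,\omega(y,\vartheta)\|\psi\|$ for all $y\perp\cN$ and all $\vartheta\in[0,\pi]$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\iota:\cN\to\cV$ be the inclusion. Put $X=\cos\Theta$, $g=\sin\Theta$, $W=g\iota$ and $\lambda=1/(32\pi)$. Note that $\|W\|\le1$. Integrals in $t$ are over $[-1,1]$ unless limits are shown.

\emph{Step 1: a family of filters.} Complexify the spaces. For $\im z>0$ let
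\[
H(z)=I+\mathrm i\lambda W^*(z-X)^{-1}W .
\]
For every $\xi$ we have
\[
\re\ip{H(z)\xi}{\xi}=\|\xi\|^2+\lambda\im z\,\|(z-X)^{-1}W\xi\|^2 .
\]
Hence $R(z)=H(z)^{-1}$ exists. With $\gamma(z)=(z-X)^{-1}WR(z)$, the same identity gives
\begin{equation}\label{eq:res}
\|R(z)\|\le1,\qquad\|\gamma(z)\|\le(\lambda\im z)^{-1/2}.
\end{equation}
The functions $R$ and $\gamma$ are rational, so \eqref{eq:res} shows that they have no poles on the real axis.

For real $t$ let $r(t)=\re R(t)$ and $s(t)=I-r(t)$, where real parts of matrices are taken entrywise in real orthonormal bases. Off the spectrum of $X$ we have $H(t)=I+\mathrm iS$ with $S$ real and symmetric, so $r(t)=(I+S^2)^{-1}$. By continuity, $0\le s(t)\le I$ for all real $t$.

At infinity, $I-R(z)=\mathrm i\lambda W^*W/z+O(|z|^{-2})$. Cauchy's theorem on large half-discs therefore gives $\int_{\mathbb R}s(t)\,dt=\pi\lambda W^*W$. Since $s^2\le s$, it follows that
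\begin{equation}\label{eq:boole}
\int\|s(t)\psi\|^2dt\le\tfrac1{32}\|W\psi\|^2,\qquad\int\|s(t)\psi\|\,dt\le\tfrac14\|W\psi\| .
\end{equation}
Let $\varphi_1(t)=1/2$ and $\varphi_2(t)=-2t$, and define
\[
T_k=\int\varphi_k(t)\,\one(X>t)\,\iota\,r(t)\,dt,\qquad k=1,2 .
\]

\emph{Step 2: both $T_k$ satisfy (c).} Fix $k$ and $\vartheta$. Put $t_0=\cos\vartheta$ and
\[
Y(t)=\one(X>t)-\one(t_0>t)I,\qquad Z=\int\varphi_k(t)Y(t)\,\iota\,r(t)\,dt .
\]
The range of $T_k-Z$ lies in $\cN$. Thus $\ip{y}{T_k\psi}=\ip{y}{Z\psi}$ for $y\perp\cN$.

For $t\in[-1,1]$ let $F(t)=\re\int_{t_0}^t\varphi_k(z)\gamma(z)\,dz$. Replace the segment from $t_0$ to $t$ by the other three sides of the square above it. Then \eqref{eq:res} yields $\|F(t)\|\le C|t-t_0|^{1/2}$.

On the eigenspace of $X$ with eigenvalue $a$, integration against $Y(t)$ is integration from $t_0$ to $a$. Moreover $\varphi_k(t)\,g\,\iota\,r(t)=(t-X)F'(t)$. We integrate by parts on each eigenspace. The boundary terms vanish, and we obtain
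\[
gZ=-\int Y(t)F(t)\,dt .
\]
For $0\le\alpha\le\pi$ let $E_\alpha=\one(|\Theta-\vartheta|\le\alpha)$ and $\rho=\alpha(\sin\vartheta+\alpha)$. On the range of $E_\alpha$ we have $|X-t_0|\le\rho$, so $E_\alpha Y(t)=0$ when $|t-t_0|>\rho$. The formulas for $Z$ and $gZ$ then give
\[
\|E_\alpha Z\|\le4\rho,\qquad\|gE_\alpha Z\|\le C\rho^{3/2}.
\]
If $\sin\vartheta\le2\alpha$, the first bound is at most $12\alpha^2$. If $\sin\vartheta>2\alpha$, then $\rho\le2\alpha\sin\vartheta$ and $g\ge\frac12\sin\vartheta$ on the range of $E_\alpha$, and we use the second bound. In both cases $\|E_\alpha Z\|\le C\alpha^{3/2}$.

Now take $\alpha_j=2^{-j}\pi$ and decompose $y$ along the projections $E_{\alpha_j}-E_{\alpha_{j+1}}$ and $E_0$. Since $E_0Z=0$,
\[
|\ip{y}{Z\psi}|\le C\|\psi\|\sum_{j\ge0}\alpha_j^{3/2}\|(I-E_{\alpha_{j+1}})y\|\le C\,\omega(y,\vartheta)\|\psi\| .
\]
The last step uses that $\|(I-E_\alpha)y\|$ is non-increasing in $\alpha$.

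\emph{Step 3: the boundary conditions.} Let $L_k=\int\varphi_k(t)r(t)\,dt$. By \eqref{eq:boole},
\[
\|(I-L_1)\psi\|\le\tfrac18\|W\psi\|,\qquad\|L_2\psi\|\le\tfrac12\|W\psi\| .
\]
Hence $\|L_1^{-1}\|\le2$. Using $L_1^{-1}=I+L_1^{-1}(I-L_1)$ for the first inequality, we get
\begin{equation}\label{eq:L}
\|WL_1^{-1}\psi\|\le2\|W\psi\|,\qquad\|WL_1^{-1}L_2\psi\|\le\|W\psi\| .
\end{equation}
Set $S_1=T_1L_1^{-1}$ and $S_2=T_2-S_1L_2$. Both maps satisfy (c). We have $X=1$ on $\ker\Theta$ and $X=-1$ on $\ker(\Theta-\pi)$. So $T_k\psi-L_k\psi$ is orthogonal to the first kernel and $T_k\psi$ is orthogonal to the second. Therefore $S_1$ satisfies (b), and the range of $S_2$ is orthogonal to both kernels.

\emph{Step 4: approximate symmetry.} Let $\chi=(I+X)/2$ and $D(t)=\one(X>t)-\chi$. Direct integration gives
\[
\int D(t)\,dt=0,\qquad\int\varphi_2(t)D(t)\,dt=g^2,\qquad\int D(t)^2dt=\tfrac12g^2 .
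\]
With $U_k=\int\varphi_k(t)D(t)\,\iota\,s(t)\,dt$, it follows that
\[
S_1=\chi\iota-U_1L_1^{-1},\qquad S_2=g^2\iota-U_2+U_1L_1^{-1}L_2 .
\]
By the Cauchy--Schwarz inequality and \eqref{eq:boole},
\[
|\ip{U_1\psi}{\psi'}|\le\tfrac1{16}\|W\psi\|\|W\psi'\|,\qquad|\ip{U_2\psi}{\psi'}|\le\tfrac14\|W\psi\|\|W\psi'\| .
\]
Define $Q=\iota^*S_2$ and $\Xi=\iota^*S_1-S_1^*\iota$, both operators on $\cN$. Together with \eqref{eq:L}, these estimates show that
\begin{equation}\label{eq:Q}
2\ip{Q\psi}{\psi}\ge\|W\psi\|^2,\qquad|\ip{\Xi\psi}{\psi'}|\le\|W\psi\|\|W\psi'\| .
\end{equation}

\emph{Step 5: exact symmetry.} The first inequality in \eqref{eq:Q} gives
\[
\int_0^\infty\|We^{-uQ^*}\psi\|^2du\le-\int_0^\infty\frac{d}{du}\|e^{-uQ^*}\psi\|^2du\le\|\psi\|^2 .
\]
By the second inequality, $\Phi(u)=e^{-uQ}\,\Xi\,e^{-uQ^*}$ is integrable on $[0,\infty)$, and $B=\int_0^\infty\Phi(u)\,du$ has norm at most one. The operator $B$ is antisymmetric because $\Xi$ is. The derivative $\Phi'=-Q\Phi-\Phi Q^*$ is also integrable, so $\Phi(u)\to0$ and $QB+BQ^*=\Xi$.

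Let $T=S_1-S_2B$. It satisfies (b) and (c) by Step 3. Finally, $\iota^*T-T^*\iota=\Xi-QB-BQ^*=0$, which is (a).
\end{proof}

\begin{lem}\label{lem:pencil}
Let $\mathfrak b$ and $\mathfrak c$ be symmetric bilinear forms on a finite-dimensional real space $\cN$. There are subspaces $\cN_1,\cN_2$, possibly intersecting, with $\dim\cN_1+\dim\cN_2=\dim\cN$, such that $\mathfrak c\ge0$ on $\cN_1$, $\mathfrak c\le0$ on $\cN_2$, and $\mathfrak b(\cN_1,\cN_2)=0$.
\end{lem}

\begin{proof}
Identify the forms with symmetric matrices. Grassmannians are compact, so the set of pairs for which the conclusion holds is closed. It therefore suffices to treat pairs for which $\mathfrak c$ is invertible and $\mathfrak c^{-1}\mathfrak b$ has distinct eigenvalues. These pairs are dense, since they form the complement of a proper algebraic set.

Eigenvectors for different eigenvalues are orthogonal for the complex bilinear extensions of both forms. So $\cN$ is a direct sum of lines and planes that are mutually orthogonal for both forms, with one line for each real eigenvalue and one plane for each conjugate pair. Assign each line to $\cN_1$ or $\cN_2$ according to the sign of $\mathfrak c$ on it.

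Each plane is spanned by $\re u$ and $\im u$ for an eigenvector $u$, and
\[
\mathfrak c(\re u,\re u)+\mathfrak c(\im u,\im u)=\mathfrak c(u,\bar u)=0 .
\]
The plane thus contains some $p\ne0$ with $\mathfrak c(p,p)=0$. It also contains some $q\ne0$ with $\mathfrak b(p,q)=0$. Assign $q$ according to the sign of $\mathfrak c(q,q)$, and assign $p$ to the other subspace.
\end{proof}

We now apply the lemmas to the series. Fix integers $1\le\ell\le h$ and let $y_i=\Pi_{(i-\ell,i]}x_i$, so that $\|x_i-y_i\|\le\theta_\ell$. A \emph{block} is an interval $J=(t,t+7h]\subset[1,n]$ with $t$ a multiple of $7h$. For each block put
\[
M=(t+h,t+7h],\qquad J^\circ=(t+2h,t+5h],\qquad\cN_J=\cH_J\ominus\spn(y_i:i\in M).
\]

\begin{lem}\label{lem:block}
Suppose that $b\ge14h$, and that $\zeta\ge0$ satisfies $\|\Pi_{J^\circ}\psi\|\le\zeta\|\psi\|$ for every block $J$ and every $\psi\in\cN_J$. Then
\[
\cE_b(x)\le\theta_\ell+C\zeta h^{-3/2}\sum_{k=1}^hk^{1/2}\theta_k .
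\]
\end{lem}

\begin{proof}
\emph{Step 1: tapering in one block.} Fix a block and shift the indices so that $t=0$. Let $\vartheta_j=\pi\min\{1,(j-3h)_+/h\}$, and let $\Theta$ act on $\cV=\cH_{J^\circ}$ as multiplication by $\vartheta_j$ on $\cH_j$. Apply Lemma~\ref{lem:cut} to the subspace $\Pi_{J^\circ}\cN_J$ and call the resulting map $T^\circ$. For $\psi\in\cN_J$ define
\[
T\psi=\Pi_{(0,2h]}\psi+T^\circ\Pi_{J^\circ}\psi .
\]
By (a), the form $\ip{T\psi}{\psi'}$ is symmetric on $\cN_J$. By (b),
\begin{equation}\label{eq:supp}
T\psi\in\cH_{(0,4h]},\qquad\psi-T\psi\in\cH_{(3h,7h]} .
\end{equation}
We claim that for all $i\in M$,
\begin{equation}\label{eq:row}
|\ip{y_i}{T\psi}|\le\Delta\|\psi\|,\qquad\text{where }\ \Delta=C\zeta h^{-3/2}\sum_{k=1}^hk^{1/2}\theta_k .
\end{equation}
If $(i-\ell,i]$ is not contained in $J^\circ$, then it lies in $(0,3h]$ or in $(4h,7h]$. In both cases $\ip{y_i}{T\psi}=0$, by \eqref{eq:supp} and $y_i\perp\psi$.

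Otherwise $y_i\in\cV$ and $y_i\perp\Pi_{J^\circ}\cN_J$, so (c) applies with $\vartheta=\vartheta_i$. Since $|\vartheta_i-\vartheta_j|\le\pi|i-j|/h$, we have $\|\one(|\Theta-\vartheta_i|>\alpha)y_i\|\le\theta_k$ whenever $\alpha\ge(k-1)\pi/h$. Hence $\omega(y_i,\vartheta_i)\le(\pi/h)^{3/2}\sum_{k\le h}k^{1/2}\theta_k$, and \eqref{eq:row} follows.

\emph{Step 2: splitting the block.} Apply Lemma~\ref{lem:pencil} on $\cN_J$ to the symmetric forms
\[
\mathfrak b(\psi,\psi')=\ip{T\psi}{\psi'-T\psi'},\qquad\mathfrak c(\psi,\psi')=2\ip{T\psi}{\psi'}-\ip{\psi}{\psi'} .
\]
The subspaces $\cK_-=T\cN_1$ and $\cK_+=(I-T)\cN_2$ are then orthogonal. The sign conditions on $\mathfrak c$ give $\|T\psi\|\ge\|\psi\|/2$ on $\cN_1$ and $\|\psi-T\psi\|\ge\|\psi\|/2$ on $\cN_2$.

This has two consequences. First, $\dim\cK_-+\dim\cK_+=\dim\cN_J$, so the space $\cR=\cH_J\ominus(\cK_-\oplus\cK_+)$ has dimension at most $|M|$. Second, \eqref{eq:row} and $y_i\perp\cN_J$ give $\|\Pi_{\cK_\pm}y_i\|\le2\Delta$ for $i\in M$.

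Because $\dim\cR\le|M|$, we can choose $\tx_i\in\cR$ for $i\in M$, arbitrarily close to $\Pi_\cR y_i$, so that these vectors span $\cR$. Do this in every block, and set $\tx_i=y_i$ for all remaining $i$. Then $\max_i\|x_i-\tx_i\|$ exceeds $\theta_\ell+4\Delta$ by at most an arbitrarily small amount.

\emph{Step 3: $\tx$ is an AR($b$) process.} Fix a block, again with $t=0$, and let $\mathcal A=\cK_+\oplus\cH_{(7h,\infty)}$. By construction, $\tx_j\in\cH_{(-\infty,h]}$ for $j\le h$ and $\tx_j\in\cH_{(6h,\infty)}$ for $j>7h$. In view of \eqref{eq:supp},
\[
\tx_j\perp\mathcal A\quad(j\le h),\qquad\tx_j\in\cR\oplus\mathcal A\quad(j>h).
\]
For $i>7h$, consider the residual of $\tx_i$ after projection onto $\spn(\tx_{h+1},\dots,\tx_{i-1})$. It lies in $\cR\oplus\mathcal A$. It is orthogonal to $\cR$, because the $\tx_j$ with $j\in M$ span $\cR$. So it lies in $\mathcal A$, and it is orthogonal to every $\tx_j$ with $j\le h$. The best linear forecast of $\tx_i$ from its whole past therefore needs no variable before the block.

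Return to the original indices. If $i>b$, then $[i-b,i-1]$ contains a block, since $b\ge14h$. Thus the best linear forecast of each $\tx_i$ uses at most $b$ lags. The forecast errors are uncorrelated, so $\tx$ is an AR($b$) process.
\end{proof}

Each $\tx_i$ above belongs to $\cH_{J_i}$ for an interval $J_i\ni i$ of length at most $7h$. This gives the properties stated in Remark~\ref{rem:form}.

\section{Proofs of the main results}

\begin{proof}[Proof of Lemma~\ref{lem:theta}]
For (i), note that $\|\Pi_{[1,i-k]}x_i\|\le\|\mathbb E(x_i|\cF_{i-k})\|$. The latter variable is the sum over $j\ge k$ of the orthogonal differences $\mathbb E(x_i|\cF_{i-j})-\mathbb E(x_i|\cF_{i-j-1})$. The $j$th difference equals $\mathbb E(x_i-x_i'|\cF_{i-j})$, where $x_i'$ is $x_i$ with $\eta_{i-j}$ replaced by an independent copy. Its norm is therefore at most $\delta(j)$.

For (ii), we have $\|\Pi_{[1,i-k]}x_i\|^2=u^*\Gamma_0^{-1}u$, where $u=(\Gamma_{ij})_{j\le i-k}$ and $\Gamma_0\ge\kappa I$ is the leading block of $\Gamma$ of order $i-k$.
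\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $b<14$, the white noise $\tx_i=\Pi_{\cH_i}x_i$ gives $\cE_b(x)\le\theta_1$. For $b\ge14$, apply Lemma~\ref{lem:block} with $\ell=h=\lfloor b/14\rfloor$ and $\zeta=1$. By monotonicity, $\theta_h\le\frac32h^{-3/2}\sum_{k\le h}k^{1/2}\theta_k$, and the result follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cov}]
The matrix $\Gamma'$ with entries $(1-|i-j|/m)_+\Gamma_{ij}$ is positive semi-definite by the Schur product theorem. Write $E=\Gamma'-\Gamma=E_+-E_-$ for its difference from $\Gamma$, split into positive and negative parts. Let $S=\Gamma+E_+=\Gamma'+E_-$, with pseudo-inverse $S^+$.

Take centred Gaussian vectors $z,z'$, independent of each other and of $x$, with covariances $E_+$ and $\Gamma'-\Gamma'S^+\Gamma'$. The latter is positive semi-definite because $0\le\Gamma'\le S$. Put $w=x+z$ and $x'=\Gamma'S^+w+z'$. Then $\Cov(x')=\Cov(x',w)=\Gamma'$, and so $\Cov(w-x')=E_-$. Consequently
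\[
\|x_i-x_i'\|\le(E_+)_{ii}^{1/2}+(E_-)_{ii}^{1/2}\le\sqrt2\,(|E|_{ii})^{1/2}\le\sqrt2\,((E^2)_{ii})^{1/4}\le\sqrt2\,\varrho_m^{1/4}.
\]
The series $x'$ has $\theta_k\le1$ for all $k$ and $\theta_k=0$ for $k\ge m$. Theorem~\ref{thm:main} applied to $x'$ gives the bound. Under polynomial decay, $\varrho_m$ is at most a constant times a negative power of $m$, and we take $m=\lceil\sqrt b\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kappa}]
Constants may now depend on $\tau$. By scaling we may take $K=1$. Write $v=v_b$ and $\sigma=\sqrt\kappa$. Theorem~\ref{thm:main} gives $\cE_b(x)\le Cvb^{-3/2}$. This proves the claim when $\tau<2$. For any fixed $C_1$, it also does so when $b\le C_1$ or $\sigma\le C_1v/b$.

So assume that $\tau\ge2$, $b>C_1$ and $\sigma>C_1v/b$, with $C_1$ large. Put
\[
N=\lceil2\tau\rceil,\qquad\ell=\lfloor b/(14N)\rfloor,\qquad h=N\ell,\qquad\mu=\min\{\tau-2,1/2\}.
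\]
Since $\kappa>0$, each $\cH_j$ is spanned by a unit vector $e_j$, and we use these vectors as coordinates. Then $x=Ae$, where $A$ is square and lower triangular with $AA^*=\Gamma$. Likewise $y=A_\ell e$, where $A_\ell$ keeps the entries with $i-j<\ell$.

Suppose that a matrix $E$ is supported on $m\le i-j<2m$ and satisfies $|E_{ij}|\le|A_{ij}|$. Its rows have norm at most $\theta_m$, and each column meets the support in at most $m$ rows. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:dyadic}
\|E\|\le\sqrt m\,\theta_m\le m^{1-\tau}.
\end{equation}
Summing over the powers of two $m>\ell/2$, we get $\|A-A_\ell\|\le C/b\le\sigma/2$. Hence $\|A_\ell\psi\|\ge\frac\sigma2\|\psi\|$ for all $\psi$.

With a small constant $c_1>0$, let
\[
\beta=\min\{c_1\sigma/v,\ \ell^{-1}\log(v\ell^\mu)\}\ge0 .
\]
Fix a block. Let $d_j$ be the distance from $j$ to $\mathbb Z\setminus M$, and let $D$ be the diagonal matrix with entries $e^{\beta d_j}$. For $k=|i-j|<\ell$, convexity of the exponential gives
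\[
|e^{\beta(d_i-d_j)}-1|\le\beta ke^{\beta k}\le\beta k\Big(1+\frac k\ell e^{\beta\ell}\Big)\le\beta k(1+kv\ell^{\mu-1}).
\]
We apply \eqref{eq:dyadic} and sum over the powers of two $m<\ell$:
\[
\|A_\ell-DA_\ell D^{-1}\|\le C\beta\sum_m\big(m^{2-\tau}+m^{3-\tau}v\ell^{\mu-1}\big)\le C\beta v\le\sigma/4 .
\]
Here we used $\sum_mm^{2-\tau}\le Cv$ and $\sum_mm^{3-\tau}\le\sum_mm^{1-\mu}\le C\ell^{1-\mu}$, and we took $c_1$ small enough.

Let $\psi\in\cN_J$. Then $A_\ell\psi$ vanishes on $M$, while $d_j=0$ off $M$. So $DA_\ell\psi=A_\ell\psi$, and
\[
A_\ell(D\psi-\psi)=(A_\ell-DA_\ell D^{-1})D\psi .
\]
It follows that $\|D\psi-\psi\|\le\frac12\|D\psi\|$, and hence $\|D\psi\|\le2\|\psi\|$. Since $d_j\ge h$ on $J^\circ$, Lemma~\ref{lem:block} applies with
\[
\zeta=2e^{-\beta h}\le2e^{-c_1\sigma h/v}+2(v\ell^\mu)^{-N}.
\]
It yields $\cE_b(x)\le\ell^{1/2-\tau}+C\zeta vh^{-3/2}$. We have $v\ge1$ and $\mu N\ge\tau-2$, so $v(v\ell^\mu)^{-N}\le\ell^{2-\tau}$. Both $\ell$ and $h$ are of order $b$, and the proof is complete.
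\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The upper bound follows from Lemma~\ref{lem:theta}(i) and Theorem~\ref{thm:kappa}. For the lower bound we treat the two terms of $\Psi$ separately. Throughout, the $\eta_i$ are i.i.d.\ standard normal, $\tx$ is any AR($b$) process, and $\Delta=\max_i\|x_i-\tx_i\|$.

\emph{The first term.} Let $N=2b$, $P=[1,N]$ and $F=(N,2N]$. Let $O$ be the $N\times N$ Hartley matrix, with entries $\sqrt{2/N}\sin(2\pi ij/N+\pi/4)$, which is orthogonal. Put $\varsigma=\frac12N^{1/2}(2N)^{-\tau}\le1$ and define
\[
x_F=2\eta_F+\varsigma O\eta_P,\qquad x_i=2\eta_i\quad(i\notin F).
\]
Then $\delta(j)\le(2N)^{-\tau}$ for $1\le j<2N$, and $\delta(j)=0$ for larger $j$. Also $\Gamma\ge(2-\varsigma)^2I\ge I$. So $x\in\mathcal X_n(\tau,\kappa)$.

Iterating the AR recursion expresses $\tx_F$ through $\tx_{b+1},\dots,\tx_{2b}$ and noise that is uncorrelated with $\tx_P$. Thus $\Cov(\tx_F,\tx_P)$ has rank at most $b$. Its distance in trace norm from $\Cov(x_F,x_P)=2\varsigma O$ is therefore at least $2\varsigma b=\varsigma N$.

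On the other hand, the trace norm of $\Cov(\xi,\xi')$ is at most $(\mathbb E|\xi|^2\,\mathbb E|\xi'|^2)^{1/2}$. The difference of the two matrices is $\Cov(x_F-\tx_F,x_P)+\Cov(\tx_F,x_P-\tx_P)$. If $\Delta\le1$, its trace norm is at most $6N\Delta$. Hence $\Delta\ge\varsigma/6\ge cb^{1/2-\tau}$.

For $\tau<2$ the first term of $\Psi$ dominates the second, and we are done.

\emph{The second term.} Let $\tau\ge2$, $\beta\ge0$ and $1\le m\le b/2+1$. Define
\[
a(z)=\frac12\sum_{j=1}^mj^{-\tau}(1-z^j),\qquad w=\frac12\sum_{j=1}^mj^{1-\tau}.
\]
Let $x=A\eta$, where $A$ is the lower triangular Toeplitz matrix with symbol $a(e^{-\beta}z)$. Then $\delta(j)\le j^{-\tau}$ for $j\ge1$. We shall show that
\begin{equation}\label{eq:lower}
\cE_b(x)\ge\frac{w\,e^{-8\beta b}}{6000\,b^{3/2}} .
\end{equation}

Write $1/a(z)=\sum_ku_kz^k$. All $u_k$ are non-negative, because $a$ has a positive constant term and non-positive other coefficients. We have $a(z)=(1-z)\sum_{j<m}c_jz^j$, where $c_j\ge0$ and $\sum_jc_j=w$. Thus $\sum_jc_ju_{k-j}=1$ for every $k\ge0$, with $u_k=0$ for $k<0$. Let $J=[k_1,k_2]$ with $k_1\ge0$. Summing this identity over $[k_1+m-1,k_2]$ and over $[k_1,k_2+m-1]$ gives
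\begin{equation}\label{eq:renewal}
|J|-m+1\le w\sum_{k\in J}u_k\le|J|+m-1 .
\end{equation}

We restrict to the first $4b$ variables. The matrix $B=A^{-1}$ is lower triangular with entries $e^{-\beta(i-j)}u_{i-j}\ge0$. By \eqref{eq:renewal}, $\|B\|\le5b/w$. Let $p$ and $f$ be the indicator vectors of $[1,b]$ and $(2b,3b]$. Again by \eqref{eq:renewal}, the coordinates of $Bp$ and $Bf$ in $(3b,4b]$ are at least $e^{-4\beta b}b/(2w)$. Therefore
\[
\ip{Bp}{Bf}\ge\frac{e^{-8\beta b}b^3}{4w^2},\qquad\|Bp\|\|Bf\|\le\frac{25b^3}{w^2}.
\]
Put $\nu=10b^{3/2}\Delta/w$. The claim \eqref{eq:lower} is that $\nu\ge e^{-8\beta b}/600$, so we may assume that $\nu\le1/2$. For every unit vector $u$,
\[
\|u^*B(\tx-x)\|\le\Delta\sqrt{4b}\,\|B\|\le\nu .
\]
Since $Bx=\eta$, the eigenvalues of $\Sigma=\Cov(B\tx)$ lie in $[(1-\nu)^2,(1+\nu)^2]$. Hence $\|\Sigma^{-1}-I\|\le6\nu$, and $\Cov(\tx)$ is invertible with inverse $B^*\Sigma^{-1}B$.

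The AR recursion reads $L\tx=\epsilon$, where $L$ is unit lower triangular with $b$ subdiagonals. So this inverse also equals $L^*\Cov(\epsilon)^{-1}L$, whose entries vanish for $|i-j|>b$. It follows that
\[
0=\ip{Bp}{\Sigma^{-1}Bf}\ge\frac{b^3}{w^2}\Big(\frac{e^{-8\beta b}}4-150\nu\Big),
\]
which proves \eqref{eq:lower}.

Now choose $m=\lfloor\sqrt b\rfloor$, so that $w\ge cv_b$, and let $\beta=2\sqrt\kappa/w$. If $\beta m>1$, then $b\sqrt\kappa/v_b\ge c\sqrt b$, and the second term of $\Psi$ is at most a constant times the first. Suppose that $\beta m\le1$. If $\kappa>0$, then $a(e^{-\beta})\ge\beta w/2=\sqrt\kappa$, and the full $n\times n$ matrix satisfies
\[
\|A^{-1}\|\le\sum_ke^{-\beta k}u_k=1/a(e^{-\beta})\le\kappa^{-1/2}.
\]
Thus $x\in\mathcal X_n(\tau,\kappa)$, which is also true when $\kappa=0$. The required bound now follows from \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ex}]
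In (i), the upper bound follows from Theorem~\ref{thm:main}, since $\theta_1\le1$ and $\theta_2=0$. The lower bound is \eqref{eq:lower} with $m=1$ and $\beta=0$, applied to $x/2$.

In (ii), we have $\spn(x_1,\dots,x_i)=\spn(\eta_1,\dots,\eta_i)$, so $\epsilon_i=\eta_i/2$. The recursion at time $n$ gives $\eta_n=\sum_{i=n-b}^nu_i\tx_i$ for some vector $u\ne0$. Writing $\Delta=\max_i\|x_i-\tx_i\|$, we obtain
\[
\Delta\sqrt{b+1}\,\|u\|\ge\Big\|\eta_n-\sum_iu_ix_i\Big\|\ge\Big\|\eta_n-\sum_iu_i\eta_{i-1}\Big\|-\frac{\|u\|}2\ge\frac{\|u\|}2 .\qedhere
\]
\end{proof}

\end{document}
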